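\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\im}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\OP}{\operatorname{OP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dual}[2]{\langle\,#1,\,#2\,\rangle}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}
\title[Type $1,1$-Operators on Temperate Distributions]
{Type $\mathbf{1},\mathbf{1}$-Operators on Temperate Distributions:\\ a Proof by Averaging}
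\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnsen proved that a pseudo-differential operator in the self-adjoint subclass of type $1,1$,
defined by vanishing frequency modulation, acts continuously on all temperate distributions, and that
its paradifferential series converge rapidly. This paper gives a short, self-contained proof.
Frequency modulation is written as an average of translates of the operator, so that the continuity
follows from dominated convergence, and the rapid convergence from an integration by parts.
H\"ormander's conditions along the twisted diagonal are handled by a direct kernel estimate.
The argument also characterises the type $1,1$-operators that are continuous on $\cS'$,
and an example shows that they need not belong to the self-adjoint subclass.
\end{abstract}
\maketitle

\section{Introduction}
Operators of type $1,1$ preserve the Schwartz space $\cS=\cS(\Rn)$, but their adjoints need not do so.
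This is visible in the example of Ching \cite{Chi72}, and it prevents a general extension to
$\cS'$ by duality. The operators became important for non-linear analysis through the work of Bony
\cite{Bon81} and Meyer \cite{Mey81}, after which Bourdaud \cite{Bou88} and H\"ormander
\cite{H88,H89,H97} analysed those having an adjoint of the same type.

A definition for arbitrary symbols of type $1,1$ is due to Johnsen \cite{J08}. His main theorem in
\cite{J16} is that the resulting domain is all of $\cS'$ for operators in the class of Bourdaud and
H\"ormander. The aim here is to prove this theorem by elementary means.

\subsection{Background}
Put $\ang\eta=1+|\eta|$. For $d\in\R$, the class $S^d_{1,1}$ consists of the
$a\in C^\infty(\Rn\times\Rn)$ with
\begin{equation}
 |\partial_\eta^\alpha\partial_x^\beta a(x,\eta)|\le C_{\alpha,\beta}\ang\eta^{d-|\alpha|+|\beta|}
 \quad\text{for all }\alpha,\beta .
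\end{equation}
The \emph{self-adjoint subclass} $\widetilde S^d_{1,1}$ is singled out by requiring that the adjoint
symbol $a^*=e^{\im D_x\cdot D_\eta}\bar a$ be in $S^d_{1,1}$ too. In \cite{J08}, the action on
$u\in\cS'$ is defined by
\begin{equation}\label{vfm-eq}
 a(x,D)u=\lim_{m\to\infty}\OP\bigl(\psi(2^{-m}D_x)a(x,\eta)\psi(2^{-m}\eta)\bigr)u,
\end{equation}
provided the limit exists and is independent of the cut-off function $\psi$.

For $a\in\widetilde S^d_{1,1}$ there is obviously an extension to $\cS'$ by duality. The problem is
to show that the limit \eqref{vfm-eq} exists and agrees with it. In \cite[Thm.~4.6]{J16} this is done
by proving that the adjoints of the modulated symbols converge in $S^{d+1}_{1,1}$. That proof
passes through H\"ormander's characterisation of $\widetilde S^d_{1,1}$, an infinite decomposition of
$a$ near the twisted diagonal, and quantitative bounds for the adjoint of each piece.

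The full version, \cite[Thm.~6.5]{J16}, adds that the three paradifferential series converge rapidly
and represent type $1,1$-operators. Its proof uses maximal functions, the factorisation inequality,
the Spectral Support Rule, a corona criterion with two growth rates, and an analysis of the remainders
caused by a second cut-off function. The theorem is also discussed in \cite{J11,J13}, but no
different proof seems to have appeared.

\subsection{Outline of Results}
None of the tools just listed is needed below. Let $A$ be the operator on $\cS$ with symbol $a$, let
$A^t$ be its transpose, and put $\tau_yv=v(\cdot-y)$. The transpose of the $m$th operator in
\eqref{vfm-eq} sends $v\in\cS$ to
\begin{equation}\label{idea-eq}
 \iint\check\psi(y)\check\psi(z)\,V(2^{-m}y,2^{-m}z)\,dy\,dz,
 \qquad V(y,z)=\tau_{y-z}A^t\tau_{-y}v .
\end{equation}
If $A^t$ preserves $\cS$, then $V$ is a smooth $\cS$-valued function of polynomial growth. Hence
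\eqref{idea-eq} tends to $V(0,0)=A^tv$ in $\cS$, which proves \cite[Thm.~4.6]{J16};
see Corollary~\ref{sa-cor}. In the same way, the transposed paradifferential terms are the
Littlewood--Paley pieces of $V$ at the origin, and these decay rapidly because $V$ is smooth.

The hypothesis in \cite{J16} may also be given as one of H\"ormander's conditions along the twisted
diagonal. In order not to rely on his characterisation, it is proved directly that each of these
implies $a\in\widetilde S^d_{1,1}$. The complete result is Theorem~\ref{main-thm}, which
contains Theorems~4.6, 6.3 and 6.5 of \cite{J16}. (The action on $C^\infty\cap\cS'$, an independent
topic of that paper, is not reconsidered.)

As a by-product, an open problem in \cite[Sect.~7]{J16} is solved: $a(x,D)$ is everywhere defined and
continuous on $\cS'$ if and only if $A^t\cS\subset\cS$. Example~\ref{counter-exmp} shows that this
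does not imply $a\in\widetilde S^d_{1,1}$, so the converse suggested there is false.

\begin{rem}
Several ideas are borrowed. The closest precursor of \eqref{idea-eq} is Johnsen's formula
\cite[Prop.~5.11]{J08}, which gives the kernel of the modulated operator as a convolution. The point
here is to read this convolution as an integral of operators on $\cS$. Smoothing by averages over a
group action goes back to G{\aa}rding \cite{Gar47}, and conjugation of pseudo-differential operators
by translations is familiar from Cordes \cite{Cor79}. The choice $\eps=R^{-1/2}$ in
Lemma~\ref{G-lem} is taken from the proof of \cite[Thm.~6.5]{J16}. Proposition~\ref{adj-prop}
combines standard dyadic kernel bounds, cf.\ \cite[Ch.~VII]{Ste93}, with a testing condition on the
adjoint, in the spirit of \cite{DaJo84,Bou88,Tor90}.
\end{rem}

\subsection*{Contents}
Section~\ref{prel-sect} collects the definitions. Continuity on $\cS'$ is proved in
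Section~\ref{aver-sect}. Section~\ref{adj-sect} treats the twisted diagonal, and
Section~\ref{para-sect} the paradifferential series and the complete theorem. The counterexample
is given in Section~\ref{final-sect}.

\section{Preliminaries}\label{prel-sect}
The bracket $\dual\cdot\cdot$ is bilinear, $\hat u(\eta)=\cF u(\eta)=\int e^{-\im x\cdot\eta}u(x)\,dx$
and $\check u=\cF^{-1}u$. The letter $c$ denotes constants that may change from line to line.
The seminorms $p_L(v)=\sup\{\ang x^L|\partial^\gamma v(x)|\mid x\in\Rn,\ |\gamma|\le L\}$ on $\cS$ satisfy
\begin{equation}\label{transl-eq}
 p_L(\tau_yv)\le\ang y^Lp_L(v).
\end{equation}
Continuity on $\cS'$ may be understood in either the weak$^*$ or the strong topology.

\subsection{Vanishing Frequency Modulation}
For $a\in S^d_{1,1}$ and $u\in\cS$, set
\begin{equation}
 Au(x)=\OP(a)u(x)=(2\pi)^{-n}\int e^{\im x\cdot\eta}a(x,\eta)\hat u(\eta)\,d\eta .
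\end{equation}
Integration by parts shows, as usual, that $(a,u)\mapsto Au$ is continuous
$S^d_{1,1}\times\cS\to\cS$. So $A$ has a continuous transpose $A^t\colon\cS'\to\cS'$. The adjoint
$A^*v=\overline{A^t\bar v}$, as a map $\cS\to\cS'$, has the unique symbol $a^*\in\cS'(\R^{2n})$.

Symbols $b_m$ are said to converge \emph{boundedly} to $b$ if they converge pointwise and
$|b_m(x,\eta)|\le c\ang\eta^d$ for all $m$. In this case dominated convergence gives
\begin{equation}\label{dom-eq}
 \dual{\OP(b_m)u}v\to\dual{\OP(b)u}v\quad\text{for }u,v\in\cS .
\end{equation}

For $\Phi,\Psi\in C_0^\infty(\Rn)$, write
\begin{equation}
 A_{\Phi,\Psi}=\OP\bigl(\Phi(D_x)a(x,\eta)\Psi(\eta)\bigr),\qquad
 \Phi(D_x)a(x,\eta)=\int\check\Phi(y)a(x-y,\eta)\,dy .
\end{equation}
This operator has its symbol in $S^{-\infty}$. Hence its transpose preserves $\cS$, and it acts on
$u\in\cS'$ by the classical rule $\dual{A_{\Phi,\Psi}u}v=\dual u{A_{\Phi,\Psi}^tv}$.

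A \emph{modulation function} is a $\psi\in C_0^\infty(\Rn)$ that equals $1$ near $0$. Put
$\psi_m=\psi(2^{-m}\cdot)$.

\begin{defn}[\cite{J08}]\label{vfm-defn}
The domain $D(a(x,D))$ is the set of $u\in\cS'$ for which $A_{\psi_m,\psi_m}u$ converges in $\cD'$,
with the same limit for all modulation functions $\psi$. This limit is $a(x,D)u$.
\end{defn}

By \eqref{dom-eq}, $a(x,D)u=Au$ for $u\in\cS$.

Given $\psi$, take $0<r_0<r_1$ so that $\psi(\xi)=1$ for $|\xi|\le r_0$ and $\psi(\xi)=0$ for
$|\xi|\ge r_1$. Let $\varphi=\psi-\psi(2\cdot)$, $\varphi_0=\psi$, and
$\varphi_k=\varphi(2^{-k}\cdot)$ for $k\ge1$. Then
\begin{equation}\label{LP-eq}
 \psi_m=\varphi_0+\dots+\varphi_m,\qquad
 \supp\varphi_k\subset\{\,r_02^{k-1}\le|\xi|\le r_12^k\,\}\quad\text{for }k\ge1 .
\end{equation}

\subsection{H\"ormander's Conditions}
Let $\hat a(\xi,\eta)=\cF_{x\to\xi}a(x,\eta)$. The \emph{twisted diagonal condition} requires a
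$B\ge1$ such that
\begin{equation}\label{tdc-eq}
 \hat a=0\quad\text{in}\quad\{\,(\xi,\eta)\mid B(1+|\xi+\eta|)<|\eta|\,\}.
\end{equation}
For the weaker conditions, fix $\chi\in C^\infty(\R^{2n})$ which is supported where
$|\eta|\ge\max(1,|\xi|)$, equals $1$ where $|\eta|\ge2\max(1,|\xi|)$, and satisfies
$\chi(t\xi,t\eta)=\chi(\xi,\eta)$ for $t\ge1$, $|\eta|\ge2$. For $0<\eps<1$, let
\begin{equation}\label{ache-eq}
 a_{\chi,\eps}(x,\eta)=\chi(D_x+\eta,\eps\eta)a(x,\eta),
\end{equation}
so that $\hat a_{\chi,\eps}=\chi(\xi+\eta,\eps\eta)\hat a$, and let
\begin{equation}
 \mathcal N_{\eps,\alpha}(a)=\sup_{R>0,\ x\in\Rn}R^{|\alpha|-d}
 \Bigl(\int_{R\le|\eta|\le2R}|\partial_\eta^\alpha a_{\chi,\eps}(x,\eta)|^2\,\frac{d\eta}{R^n}\Bigr)^{1/2}.
\end{equation}
The hypothesis of Johnsen's theorem is any one of the following:
\begin{itemize}
\item[(i)] $a\in\widetilde S^d_{1,1}$;
\item[(ii)] $|\partial_\eta^\alpha\partial_x^\beta a_{\chi,\eps}(x,\eta)|
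 \le C_{\alpha,\beta,N}\,\eps^N\ang\eta^{d-|\alpha|+|\beta|}$ for all $\alpha,\beta,N$ and $0<\eps<1$;
\item[(iii)] $\mathcal N_{\eps,\alpha}(a)\le c_{\alpha,\sigma}\,\eps^{\sigma+n/2-|\alpha|}$
 for all $\alpha$, all $\sigma\in\R$ and $0<\eps<1$.
\end{itemize}
They are known to be equivalent, cf.\ \cite[Thm.~9.4.2]{H97} and \cite[Thm.~4.3]{J16}, but this
will not be used. It is enough to note that each of (ii), (iii) and \eqref{tdc-eq} implies
\begin{equation}\label{T-eq}
 \mathcal N_{\eps,0}(a)=\cO(\eps^N)\quad\text{as }\eps\to0,\text{ for every }N .
\end{equation}
For (iii) this is the case $\alpha=0$. For (ii) it follows by integration, as $a_{\chi,\eps}=0$ for
$|\eta|<1$. Finally, \eqref{tdc-eq} gives $a_{\chi,\eps}=0$ when $2\eps B<1$, because
$1+|\xi+\eta|\le2\eps|\eta|$ on the support of $\chi(\xi+\eta,\eps\eta)$.

\section{Averages of Translated Operators}\label{aver-sect}

\subsection{The Averaging Formula}
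For every $a\in S^d_{1,1}$, the operator $\tau_yA\tau_{z-y}$ has the symbol
$a(x-y,\eta)e^{-\im z\cdot\eta}$. That is, for $u,v\in\cS$,
\begin{equation}\label{conj-eq}
 \dual u{\tau_{y-z}A^t\tau_{-y}v}
 =(2\pi)^{-n}\iint e^{\im x\cdot\eta}a(x-y,\eta)e^{-\im z\cdot\eta}\hat u(\eta)v(x)\,d\eta\,dx .
\end{equation}

\begin{lem}\label{aver-lem}
Let $a\in S^d_{1,1}$ and assume $A^t\cS\subset\cS$. For $v\in\cS$, the function
$V(y,z)=\tau_{y-z}A^t\tau_{-y}v$ is smooth from $\R^{2n}$ to $\cS$. For all $L$, $\gamma$ there
are $c$, $M$, independent of $v$, such that
\begin{equation}\label{V-eq}
 p_L(\partial^\gamma_{y,z}V(y,z))\le c\,\ang y^M\ang z^Mp_M(v).
\end{equation}
Moreover, for $\Phi,\Psi\in C_0^\infty$, with the integral converging in $\cS$,
\begin{equation}\label{aver-eq}
 A_{\Phi,\Psi}^tv=\iint\check\Phi(y)\check\Psi(z)V(y,z)\,dy\,dz .
\end{equation}
\end{lem}

\begin{proof}
Since $A^t$ is continuous on $\cS'$, it is continuous on $\cS$ by the closed graph theorem.
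The map $(y,w)\mapsto\tau_yw$ is continuous $\Rn\times\cS\to\cS$, and
$\partial_{y_j}\tau_yw=-\tau_y\partial_jw$ in $\cS$. So whenever $T$ is continuous on $\cS$, the
function $\tau_{y-z}T\tau_{-y}v$ is continuous, and its derivatives in $y_j$ and $z_j$ have the same
form, with $T$ replaced by $T\partial_j-\partial_jT$ and $\partial_jT$, respectively. Hence $V$ is
smooth, and \eqref{V-eq} follows by using \eqref{transl-eq} twice.

The integral in \eqref{aver-eq} therefore converges absolutely in each seminorm. Pair it with
$u\in\cS$ and insert \eqref{conj-eq}. By Fubini's theorem, the $y$-integration produces
$\Phi(D_x)a(x,\eta)$ and the $z$-integration produces $\Psi(\eta)$. The result is
$\dual{A_{\Phi,\Psi}u}v$, which proves \eqref{aver-eq}.
\end{proof}

\subsection{Continuity on Temperate Distributions}

\begin{thm}\label{char-thm}
For $a\in S^d_{1,1}$, the operator $a(x,D)$ is everywhere defined and continuous $\cS'\to\cS'$ if and
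only if $A^t\cS\subset\cS$. In that case
\begin{equation}\label{dual-eq}
 \dual{a(x,D)u}v=\dual u{A^tv}\quad\text{for }u\in\cS',\ v\in\cS .
\end{equation}
\end{thm}

\begin{proof}
Assume $A^t\cS\subset\cS$, and let $\psi$ be a modulation function. As
$\int\check\psi=\psi(0)=1$, a change of variables in \eqref{aver-eq} gives
\begin{equation}
 p_L(A_{\psi_m,\psi_m}^tv-A^tv)
 \le\iint|\check\psi(y)\check\psi(z)|\,p_L\bigl(V(2^{-m}y,2^{-m}z)-V(0,0)\bigr)\,dy\,dz .
\end{equation}
This tends to $0$ by \eqref{V-eq} and dominated convergence. Thus
$\dual{A_{\psi_m,\psi_m}u}v\to\dual u{A^tv}$ for all $u\in\cS'$, $v\in\cS$. The limit does not depend
on $\psi$, so the domain is $\cS'$ and \eqref{dual-eq} holds. Being the transpose of a continuous map
on $\cS$, the operator $a(x,D)$ is continuous on $\cS'$.

Conversely, if $a(x,D)$ is continuous on $\cS'$ and $v\in\cS$, reflexivity of $\cS$ yields $w\in\cS$
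with $\dual{a(x,D)u}v=\dual uw$ for all $u\in\cS'$. Taking $u\in\cS$ shows that $A^tv=w$.
\end{proof}

If $a^*\in S^d_{1,1}$, then $A^tv=\overline{\OP(a^*)\bar v}$ lies in $\cS$ for $v\in\cS$.
So \cite[Thm.~4.6]{J16} is a special case:

\begin{cor}\label{sa-cor}
For $a\in\widetilde S^d_{1,1}$, the operator $a(x,D)$ has domain $\cS'$, is continuous
$\cS'\to\cS'$, and is the adjoint of $\OP(a^*)\colon\cS\to\cS$.
\end{cor}

\section{Adjoints and the Twisted Diagonal}\label{adj-sect}
This section shows that \eqref{T-eq} implies (i). The link between the two is the function
\begin{equation}
 G_v(x,\eta)=\int e^{\im z\cdot\eta}a(x+z,\eta)v(z)\,dz,\qquad v\in\cS .
\end{equation}

\begin{lem}\label{G-lem}
If $a\in S^d_{1,1}$ satisfies \eqref{T-eq}, then
\begin{equation}\label{U-eq}
 \sup_{x\in\Rn}\int\ang\eta^N|G_v(x,\eta)|\,d\eta<\infty\quad\text{for all }N\text{ and }v\in\cS .
\end{equation}
\end{lem}

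\begin{proof}
Since $|G_v|\le c\ang\eta^d$, it suffices to show that $\int_{R\le|\eta|\le2R}|G_v|\,d\eta$ decays
faster than any power of $R$ as $R\to\infty$, uniformly in $x$. Let $R\ge4$ and $\eps=R^{-1/2}$, and
split $a$ as $a_{\chi,\eps}+(a-a_{\chi,\eps})$. By the Cauchy--Schwarz inequality, the first part
contributes at most $c\|v\|_{L_1}R^{n+d}\mathcal N_{\eps,0}(a)$ to the integral. This has the required
decay by \eqref{T-eq}.

By \eqref{ache-eq}, $e^{\im z\cdot\eta}a_{\chi,\eps}(x+z,\eta)
=\chi(D_z,\eps\eta)\bigl(e^{\im z\cdot\eta}a(x+z,\eta)\bigr)$. Moving the multiplier onto $v$, one
finds that the contribution of the second part to $G_v(x,\eta)$ is
\begin{equation}\label{veta-eq}
 \int e^{\im z\cdot\eta}a(x+z,\eta)v_\eta(z)\,dz,\qquad
 \hat v_\eta(\xi)=\bigl(1-\chi(-\xi,\eps\eta)\bigr)\hat v(\xi).
\end{equation}
With $t=\eps|\eta|/2\ge\sqrt R/2\ge1$, homogeneity gives
$\chi(-\xi,\eps\eta)=\chi(-\xi/t,2\eta/|\eta|)$. This equals $1$ for $|\xi|\le\sqrt R/2$, and each of
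its $\xi$-derivatives is bounded independently of $R$ and $\eta$. As $\hat v\in\cS$, every seminorm
of $\hat v_\eta$ is therefore $\cO(R^{-N})$ for all $N$, and so is $\|v_\eta\|_{L_1}$. Since the
integral in \eqref{veta-eq} is bounded by $cR^d\|v_\eta\|_{L_1}$, the lemma follows.
\end{proof}

\begin{prop}\label{adj-prop}
If $a\in S^d_{1,1}$ satisfies \eqref{U-eq}, then $a^*\in S^d_{1,1}$.
\end{prop}

\begin{proof}
All constants below are independent of $k$ and $x$. With $\varphi_k$ as in \eqref{LP-eq}, the operator
$A\varphi_k(D)$ has the kernel $K_k(x,x-y)$, where
$K_k(x,z)=\cF^{-1}_{\eta\to z}(a(x,\eta)\varphi_k(\eta))$. The function
$\partial_\eta^\nu(\eta^\gamma\varphi_k\partial_x^\beta a)$ is
$\cO(2^{k(d+|\beta|+|\gamma|-|\nu|)})$, and its $\eta$-support has measure $\cO(2^{kn})$. Hence, for all $M$,
\begin{equation}\label{K-eq}
 |\partial_x^\beta\partial_z^\gamma K_k(x,z)|\le c\,2^{k(d+n+|\beta|+|\gamma|)}\ang{2^kz}^{-M}.
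\end{equation}
By the chain rule, $H_k(x,z)=K_k(x+z,z)$ satisfies \eqref{K-eq} too. The adjoint of $A\varphi_k(D)$
is $v\mapsto\int\overline{H_k(x,z)}v(x+z)\,dz$, which is $\OP(\bar b_k)$ for
\begin{equation}
 b_k(x,\xi)=\int e^{-\im z\cdot\xi}H_k(x,z)\,dz .
\end{equation}
Fix $\alpha,\beta$, put $\mu=d-|\alpha|+|\beta|$ and
$f_k(\xi)=\partial_\xi^\alpha\partial_x^\beta b_k(x,\xi)$, and take an integer $M>|\mu|$.
By \eqref{K-eq} for $H_k$, the $L_1$-norm of $\partial_z^\nu(z^{\alpha+\gamma}\partial_x^\beta H_k)$ with
respect to $z$ is $\cO(2^{k(\mu-|\gamma|+|\nu|)})$. Therefore
\begin{equation}\label{high-eq}
 |\partial^\gamma f_k(\xi)|\le c\,2^{k(\mu-|\gamma|)}\ang{2^{-k}\xi}^{-M}.
\end{equation}

The hypothesis serves to improve this when $|\xi|$ is smaller than $2^k$. For $w\in\cS$, Fubini's theorem gives
\begin{equation}\label{test-eq}
 \int b_k(x,\xi)w(\xi)\,d\xi=(2\pi)^{-n}\int\varphi_k(\eta)G_{\hat w}(x,\eta)\,d\eta .
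\end{equation}
Since $\partial_{x_j}G_v=-\im\eta_jG_v-G_{\partial_jv}$, the bounds \eqref{U-eq} also hold for
$\partial_x^\beta G_v$. In view of \eqref{LP-eq}, all $x$-derivatives of \eqref{test-eq} are then
$\cO(2^{-kN})$. Replacing $w$ by $\partial^{\alpha+\gamma}w$ and integrating by parts, one gets
\begin{equation}\label{mean-eq}
 \int w\,\partial^\gamma f_k\,d\xi=\cO(2^{-kN})\quad\text{for all }\gamma,\ N .
\end{equation}
Now fix $w\ge0$ with support in the unit ball and $\int w=1$. For $f\in C^\infty(\Rn)$ and $t\ge1$, the
mean value theorem gives
$\sup_{|\zeta|\le t}|f|\le|\int wf|+2t\sup_{|\zeta|\le t}|\nabla f|$.
Applying this $M$ times with $t=\ang\xi$, and then \eqref{mean-eq} and \eqref{high-eq}, yields
\begin{equation}\label{low-eq}
 |f_k(\xi)|\le c\ang\xi^M\Bigl(\sum_{|\gamma|<M}\Bigl|\int w\,\partial^\gamma f_k\Bigr|
 +\sum_{|\gamma|=M}\sup|\partial^\gamma f_k|\Bigr)\le c\ang\xi^M2^{k(\mu-M)} .
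\end{equation}

By \eqref{low-eq}, the series $b=\sum b_k$ converges in $C^\infty(\R^{2n})$. Using \eqref{high-eq} for
$2^k\le\ang\xi$ and \eqref{low-eq} for the other $k$,
\begin{equation}
 \sum_{k=0}^\infty|f_k(\xi)|\le c\ang\xi^{-M}\sum_{2^k\le\ang\xi}2^{k(\mu+M)}
 +c\ang\xi^{M}\sum_{2^k>\ang\xi}2^{k(\mu-M)}\le c\ang\xi^\mu .
\end{equation}
So $b\in S^d_{1,1}$, and $\sum b_k$ converges boundedly. As $\sum a\varphi_k$ converges boundedly to
$a$, it follows from \eqref{dom-eq} that $A^*=\OP(\bar b)$ on $\cS$. Thus $a^*=\bar b$.
\end{proof}

\section{The Paradifferential Series}\label{para-sect}

\subsection{The Splitting}
Fix a modulation function $\psi$ with $\varphi_k$, $r_0$, $r_1$ as in \eqref{LP-eq}, and an integer
$h\ge2$ with $2r_1<r_02^h$. Divide the pairs $(j,k)$ of non-negative integers into the sets
\begin{equation}
 E_1=\{\,j\le k-h\,\},\qquad E_2=\{\,|j-k|<h\,\},\qquad E_3=\{\,k\le j-h\,\}.
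\end{equation}
Write $A_{jk}=A_{\varphi_j,\varphi_k}$; in the notation of \cite{J16}, $A_{jk}u=a_j(x,D)u_k$.
The three paradifferential series of \cite[Sect.~5.1]{J16} are
\begin{equation}\label{series-eq}
 \sum_{m=0}^\infty\Bigl(\sum_{(j,k)\in E_l,\ \max(j,k)=m}A_{jk}u\Bigr),\qquad l=1,2,3 .
\end{equation}
Such a series converges \emph{rapidly} in $\cS'$ if its $m$th term, evaluated at any $v\in\cS$, is
$\cO(2^{-mN})$ for every $N$.

With $a^j=\psi_j(D_x)a$ for $j\ge0$ and $a^j=0$ for $j<0$, the corresponding symbols are
\begin{equation}
\begin{gathered}
 a^{(1)}=\sum_{k\ge0}a^{k-h}\varphi_k(\eta),\qquad
 a^{(2)}=\sum_{k\ge0}(a^{k+h-1}-a^{k-h})\varphi_k(\eta),\\
 a^{(3)}=\sum_{k\ge0}(a-a^{k+h-1})\varphi_k(\eta).
\end{gathered}
\end{equation}
Their sum is $a$. They belong to $S^d_{1,1}$, because the $a^j$ are bounded in $S^d_{1,1}$, while the
$\varphi_k$ are bounded in $S^0_{1,1}$ and have supports of bounded overlap. For the same reasons, and
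because $a^j\to a$ pointwise, the symbols of the partial sums of \eqref{series-eq} converge boundedly
to $a^{(l)}$.

If $(j,k)\in E_1\cup E_3$ and $m=\max(j,k)$, then $\xi\in\supp\varphi_j$ and $\eta\in\supp\varphi_k$ satisfy
\begin{equation}\label{cone-eq}
 |\xi+\eta|\ge r_02^{m-1}-r_12^{m-h}\ge\delta|\eta|,\qquad\delta:=\frac{r_0}{2r_1}-2^{-h}>0 .
\end{equation}
Hence $a^{(1)}$ and $a^{(3)}$ always fulfil \eqref{tdc-eq}, with $B=1/\delta$.

\begin{prop}\label{series-prop}
Let $a\in S^d_{1,1}$ and assume $A^t\cS\subset\cS$. Then each $a^{(l)}(x,D)$ is everywhere defined and
continuous on $\cS'$. For every $u\in\cS'$, the series \eqref{series-eq} converges rapidly to
$a^{(l)}(x,D)u$, and
\begin{equation}\label{split-eq}
 a(x,D)u=a^{(1)}(x,D)u+a^{(2)}(x,D)u+a^{(3)}(x,D)u .
\end{equation}
\end{prop}

\begin{proof}
Let $N$ be a positive integer. As $\varphi$ vanishes near $0$, one has $\check\varphi=(-\Delta)^Ng$ with
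$g=\cF^{-1}(|\xi|^{-2N}\varphi)\in\cS$. For $j\ge1$, integration by parts in \eqref{aver-eq} gives
\begin{equation}
 A_{jk}^tv=2^{-2Nj}\iint g(y)\kappa(z)\,\bigl((-\Delta_y)^NV\bigr)(2^{-j}y,2^{-k}z)\,dy\,dz,
\end{equation}
where $\kappa=\check\varphi$ for $k\ge1$ and $\kappa=\check\psi$ for $k=0$. For $k\ge1$ the same can be
done in $z$ instead. So \eqref{V-eq} yields, with $c$ independent of $j$ and $k$,
\begin{equation}\label{rapid-eq}
 p_L(A_{jk}^tv)\le c\,2^{-2N\max(j,k)} .
\end{equation}
Thus $\sum_{E_l}A_{jk}^tv$ converges absolutely in $\cS$. By \eqref{dom-eq} its sum is
$\OP(a^{(l)})^tv$, which consequently lies in $\cS$. Theorem~\ref{char-thm} now applies to $a^{(l)}$.
It shows that $a^{(l)}(x,D)$ is continuous on $\cS'$ and that
\begin{equation}
 \dual{a^{(l)}(x,D)u}v=\sum_{(j,k)\in E_l}\dual u{A_{jk}^tv}=\sum_{(j,k)\in E_l}\dual{A_{jk}u}v .
\end{equation}
The convergence is rapid by \eqref{rapid-eq}, since only $2m+1$ pairs have $\max(j,k)=m$.
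Finally, \eqref{split-eq} follows from \eqref{dual-eq} and $a=a^{(1)}+a^{(2)}+a^{(3)}$.
\end{proof}

\subsection{The Main Theorem}
Johnsen's result can now be stated and proved in full.

\begin{thm}\label{main-thm}
Let $a\in S^d_{1,1}$, $d\in\R$, satisfy one of {\rm(i)}, {\rm(ii)}, {\rm(iii)}, \eqref{tdc-eq} and
\eqref{T-eq}. Then $a^*\in S^d_{1,1}$, and $a(x,D)$ is an everywhere defined, continuous map
\begin{equation}
 a(x,D)\colon\cS'(\Rn)\to\cS'(\Rn),
\end{equation}
equal to the adjoint of $\OP(a^*)\colon\cS\to\cS$.

For every modulation function $\psi$, the same statements hold for $a^{(1)}$, $a^{(2)}$ and $a^{(3)}$.
For every $u\in\cS'$, the series \eqref{series-eq} converge rapidly in $\cS'$ to $a^{(l)}(x,D)u$, and
\eqref{split-eq} is valid.
\end{thm}

\begin{proof}
Each hypothesis other than (i) implies \eqref{T-eq}, and hence (i) by Lemma~\ref{G-lem} and
Proposition~\ref{adj-prop}. In particular $a^{(1)}$ and $a^{(3)}$, which fulfil \eqref{tdc-eq}, are in
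$\widetilde S^d_{1,1}$. So is $a^{(2)}=a-a^{(1)}-a^{(3)}$. Now Corollary~\ref{sa-cor} applies to all four
symbols, and Proposition~\ref{series-prop} gives the rest.
\end{proof}

The theorem also gives \cite[Thm.~6.1]{J16} and the domain identity of \cite[Thm.~6.4]{J16},
which concern general symbols:

\begin{cor}
For arbitrary $a\in S^d_{1,1}$, the conclusions of Theorem~\ref{main-thm} on $a^{(1)}$, $a^{(3)}$ and
their series remain true. Moreover, $D(a^{(2)}(x,D))=D(a(x,D))$, and for $u$ in this domain the series
\eqref{series-eq} with $l=2$ converges in $\cD'$ to $a^{(2)}(x,D)u$.
\end{cor}

\begin{proof}
Fix $0<\eps<\delta$. The multiplier $q(\xi,\eta)=\chi(\xi+\eta,\eps\eta)$ is smooth, supported where
$|\xi|\le2|\eta|$, and homogeneous of degree $0$ for $|\eta|\ge2/\eps$. By scaling,
$\cF^{-1}_{\xi\to y}\partial_\eta^\alpha q$ has $L_1$-norm $\cO(\ang\eta^{-|\alpha|})$ with respect to
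$y$. So Leibniz' rule gives $a_{\chi,\eps}\in S^d_{1,1}$.

The symbol $a-a_{\chi,\eps}$ fulfils \eqref{tdc-eq} with $B=2/\eps$. By \eqref{cone-eq} it has the same
$A_{jk}$ as $a$ for $(j,k)\in E_1\cup E_3$. Applying Theorem~\ref{main-thm} to it proves the first claim.

Definition~\ref{vfm-defn} is linear in the symbol, and $a^{(1)}(x,D)$, $a^{(3)}(x,D)$ are everywhere
defined. Hence the two domains agree, and \eqref{split-eq} holds on them. The last claim follows because
the $m$th partial sums of the three series add up to $A_{\psi_m,\psi_m}u$.
\end{proof}

\section{Final Remarks}\label{final-sect}
The difference between continuity on $\cS'$ and membership of $\widetilde S^d_{1,1}$ is a matter of
uniformity under translations. Indeed, \eqref{conj-eq} shows that
\begin{equation}\label{FG-eq}
 \tau_{-x}A^t\tau_xv=(2\pi)^{-n}\cF\bigl(G_v(x,\cdot)\bigr).
\end{equation}
If $a^*\in S^{d'}_{1,1}$ for some $d'$, then the operators $\tau_{-x}A^t\tau_x$ have their symbols in a
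bounded subset of $S^{d'}_{1,1}$. In that case \eqref{FG-eq}, and with it $G_v(x,\cdot)$, stays bounded
in $\cS$ as $x$ varies. Conversely, such boundedness implies \eqref{U-eq}. So by
Proposition~\ref{adj-prop}, every $a\in S^d_{1,1}$ satisfies
\begin{equation}
 a\in\widetilde S^d_{1,1}\iff
 \{\,\tau_{-x}A^t\tau_xv\mid x\in\Rn\,\}\text{ is a bounded subset of }\cS\text{ for each }v\in\cS .
\end{equation}
Theorem~\ref{char-thm} only requires these sets to be contained in $\cS$. That this is strictly weaker
is seen by moving the terms of Ching's symbol \cite{Chi72} off to infinity:

\begin{exmp}\label{counter-exmp}
Let $|\theta|=1$, let $g\in C_0^\infty(\Rn)$ be real and not identically $0$, and let $w\in C_0^\infty(\Rn)$ be
supported in $\frac34\le|\eta|\le\frac54$ with $w(\theta)=1$. Set
\begin{equation}
 a(x,\eta)=\sum_{j=0}^\infty2^{jd}g(x-2^j\theta)\,e^{-\im2^jx\cdot\theta}\,w(2^{-j}\eta).
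\end{equation}
The terms have disjoint $\eta$-supports, so $a\in S^d_{1,1}$. For $v\in\cS$,
\begin{equation}
 A^tv=\sum_{j=0}^\infty2^{jd}\,w(-2^{-j}D)\bigl(e^{-\im2^jx\cdot\theta}g(x-2^j\theta)v(x)\bigr).
\end{equation}
Each seminorm of $g(\cdot-2^j\theta)v$ is $\cO(2^{-jN})$ for all $N$. The exponential increases $p_L$ by
at most a factor $c2^{jL}$, and the multipliers $w(-2^{-j}D)$ are equicontinuous on $\cS$. Hence the
series converges in $\cS$, and by Theorem~\ref{char-thm}, $a(x,D)$ is everywhere defined and continuous
on $\cS'$.

On the other hand, $|G_g(2^j\theta,2^j\theta)|=2^{jd}\int g^2\,dx$, so the functions $G_g(x,\cdot)$ are
not bounded in $\cS$. Therefore $a^*\notin S^{d'}_{1,1}$ for every $d'\in\R$.
\end{exmp}

\end{document}
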